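\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\Fqt}{\mathbf{F}_q(\!(t)\!)}
\newcommand{\ec}{\prec_{\exists}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}

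\title{Extremal valued fields and immediate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an extremal valued field of characteristic $p>0$ with $[k:k^p]<\infty$, for instance a model of the theory of $\Fqt$. Kuhlmann has asked whether $k$ is existentially closed in its maximal immediate extensions. We show that $k$ is existentially closed in every immediate extension of transcendence degree at most two, and deduce that existential sentences with three quantifiers descend to $k$ from arbitrary immediate extensions. There is no restriction on $p$ or on the rank of the valuation. We also obtain an existential Ax--Kochen--Ershov principle for extensions of transcendence defect one with the same value group, in any transcendence degree. The proofs use a pro-unipotent group attached to an immediate extension and a numerical bound on the branches of a degenerate curve. The question remains open in full generality.
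\end{abstract}

\tableofcontents

\section{Introduction}
Let $(k,v)$ be a non-trivially valued field with valuation ring $\Og_k$. It is called \emph{extremal} if, for every polynomial $f\in k[X_1,\dots,X_n]$, the set $\{v(f(x)) : x\in \Og_k^n\}$ has a largest element, which may be $\infty$ \cite{AKP}. This is an elementary property, and $\Fqt$ has it because its valuation ring is compact. An extension $k\subseteq F$ of valued fields is \emph{immediate} if it changes neither the value group nor the residue field. We write $k\ec F$, and call $k$ \emph{existentially closed} in $F$, if every existential sentence in the language of valued fields with parameters in $k$ which holds in $F$ also holds in $k$.

Existential closedness in immediate extensions is the algebraic core of the theorems of Ax--Kochen and Ershov, and it is a major obstacle to extending them to $\Fqt$. Kuhlmann showed that the obvious axioms for this field are incomplete, because they fail to control additive polynomials in several variables \cite{K01}. Anscombe and Kuhlmann then proposed extremality as the missing axiom \cite{AK}. This leads to the following question \cite[Open problem 13]{K25}: \emph{is every extremal valued field existentially closed in its maximal immediate extensions?} In positive characteristic, the classical cases in which the answer is affirmative are these:
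\begin{enumerate}
\item the value group is $\Z$, so that the maximal immediate extension is the completion and Hensel's lemma applies, and
\item the value group is divisible and the residue field is perfect. Then $k$ is a \emph{tame} field, and the result is due to Kuhlmann \cite{K16}. It rests on his henselian rationality theorem \cite{K19}, of which Ducros and Loeser have given a geometric proof \cite{DL}.
\end{enumerate}
A model of the theory of $\Fqt$ with non-standard value group belongs to neither class. There are also strong results on the existential theory of $\Fqt$, which depend on consequences of resolution of singularities in general \cite{ADF} and are unconditional for sentences with few quantifiers \cite{AF}. These concern parameters from a discretely valued subfield, whereas the parameters in the question above are arbitrary.

The purpose of this article is to answer the question for surfaces.

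\begin{customthm}{A} \textup{(Theorem \ref{surfacethm} and Corollary \ref{threecor})}
Let $k$ be an extremal field of characteristic $p>0$ with $[k:k^p]<\infty$, and let $F$ be an immediate extension of $k$.
\begin{enumerate}[(i)]
\item If $\trdeg(F/k)\leq 2$, then $k\ec F$.
\item In general, every sentence $\exists x_1\exists x_2\exists x_3\,\phi$ with $\phi$ quantifier-free and with parameters in $k$ which holds in $F$ also holds in $k$.
\end{enumerate}
\end{customthm}

For tame fields one passes from curves to higher dimension by induction, since the relative algebraic closure of a subextension inside a maximal immediate extension is tame again. Over an imperfect field this closure need not even be defectless, so the case of surfaces requires a different argument. We shall make one of the two variables residually transcendental and apply our second result. For a convex subgroup $\Delta$ of the value group, let $k_\Delta$ denote the residue field of the corresponding coarsening of $v$, with its induced valuation.

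\begin{customthm}{B} \textup{(Theorem \ref{defectonethm})}
Let $k$ be as in Theorem A, let $F$ be an extension of finite transcendence degree with $vF=vk$, and let $\Delta$ be a convex subgroup such that $vk/\Delta$ is divisible. If $k_\Delta\ec F_\Delta$ and
$$\trdeg(F/k)\leq \trdeg(F_\Delta/k_\Delta)+1,$$
then $k\ec F$.
\end{customthm}

When the two transcendence degrees agree, this is a known consequence of Kuhlmann's generalised stability theorem \cite{K10,K16}. Note that $F_\Delta$ is not assumed to be finitely generated over $k_\Delta$. It may be an infinite purely inseparable extension of a function field, and this possibility has to be allowed for in the proof of Theorem A.

No form of resolution of singularities is used. We do not settle Kuhlmann's question in transcendence degree three or more, nor the decidability of $\Fqt$. Remark \ref{finalremark} describes where the argument stops.

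From now on, all fields have characteristic $p>0$, and all extremal fields are assumed to satisfy $[k:k^p]<\infty$.

\section{Background}
\subsection{Extremal fields}
The value group, valuation ring, residue field, and henselisation of a valued field $K$ will be denoted by $vK$, $\Og_K$, $\widetilde K$, and $K^h$. A convex subgroup $\Delta\subseteq vK$ defines a coarsening $v_\Delta$ with value group $vK/\Delta$, valuation ring $\Og_{K,\Delta}$, and residue field $K_\Delta$. The last of these is a valued field with value group $\Delta$.

We call $K$ \emph{algebraically complete} if it is henselian and defectless. This holds if and only if it holds for both $(K,v_\Delta)$ and $K_\Delta$. An immediate extension of such a field is linearly disjoint from its algebraic closure, hence regular. We shall use two theorems from the literature.
\begin{enumerate}
\item An extremal field is algebraically complete. Moreover, either its value group is a $\Z$-group, or its value group is divisible and its residue field is large \cite{AKP}. Here \emph{large} means that on a smooth connected variety with a rational point, the rational points are Zariski dense.
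\item If $k$ is defectless and $F/k$ is finitely generated with $\trdeg(\widetilde F/\widetilde k)=\trdeg(F/k)$, then $F$ is defectless. This is a special case of the \emph{stability theorem} \cite{K10}.
\end{enumerate}
If $k$ is extremal and $\Delta\neq 0$, then $vk/\Delta$ is divisible, and one sees by lifting polynomials that $k_\Delta$ is extremal.

\begin{lemma}\label{multilem}
Let $k$ be extremal and not algebraically closed, and let $f_1,\dots,f_m\in k[X_1,\dots,X_n]$. Then $\min_j v(f_j(x))$ attains a maximum on $c\Og_k^n$ for every $c\in k^\times$.
\end{lemma}
\begin{proof}
If $vk$ is a $\Z$-group and $v(\pi)$ is its least positive element, apply extremality to $\sum_j\pi^{j-1}f_j^m$. Otherwise $vk$ is divisible, so $\widetilde k$ is not algebraically closed and has an anisotropic form in $m$ variables. Lift it to a form $N$ over $\Og_k$ and apply extremality to $N(f_1,\dots,f_m)$.
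\end{proof}

By a \emph{point} of an $\Og_k$-algebra $R$ we mean an $\Og_k$-homomorphism $R\to\Og_k$.

\begin{lemma}\label{pointlem}
Suppose that $vF=vk$. Then $k\ec F$ if and only if every finitely generated $\Og_k$-subalgebra $R\subseteq\Og_F$ has a point.
\end{lemma}
\begin{proof}
The ideal of relations over $k$ between generators of $R$ is finitely generated, so the existence of a point is an existential condition. Conversely, let $x\in F^n$ and let $g_j$ be finitely many polynomials over $k$ with $g_j(x)\neq 0$. Write $g_j(x)=c_ju_j$ with $c_j\in k^\times$ and $u_j\in\Og_F^\times$, and choose $c\in k^\times$ with $cx\in\Og_F^n$. A point of $\Og_k[cx,u_j^{\pm1}]$ yields $x'\in k^n$ which satisfies all equations of $x$ over $k$, as well as $v(g_j(x'))=v(g_j(x))$ for all $j$.
\end{proof}

\begin{lemma}\label{liftlem}
Let $k$ be henselian, let $R$ be a finitely generated $\Og_k$-algebra, and let $k_\Delta\ec E$. Suppose that some $\Og_k$-homomorphism $R\to\Og_E\subseteq E$ factors through an $\Og_{k,\Delta}$-homomorphism $S\to E$ with $S$ smooth over $\Og_{k,\Delta}$. Then $R$ has a point.
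\end{lemma}
\begin{proof}
Since $k_\Delta\ec E$, there is an $\Og_{k,\Delta}$-homomorphism $S\to k_\Delta$ which sends $R$ into the valuation ring of $k_\Delta$. By Hensel's lemma it lifts to $S\to\Og_{k,\Delta}$, and any such lift sends $R$ into $\Og_k$.
\end{proof}

\subsection{Residually transcendental extensions}
A basis $(e_i)$ of a valued vector space is \emph{orthogonal} if $v(\sum c_ie_i)=\min v(c_ie_i)$ for all scalars $c_i$, and \emph{orthonormal} if moreover $v(e_i)=0$ for all $i$. We call a valued vector space \emph{split} if each of its finite-dimensional subspaces has an orthogonal basis. By Gaussian elimination, a finite-dimensional space with an orthogonal basis is split, and each of its subspaces has an orthogonal complement. The following is essentially well-known.

\begin{lemma}\label{Abhlem}
Let $k$ be algebraically complete and let $F/k$ be finitely generated. Suppose that $vF=vk$, that $\trdeg(\widetilde F/\widetilde k)=\trdeg(F/k)$, and that $\widetilde F/\widetilde k$ is separable. Then:
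\begin{enumerate}[(i)]
\item $\Og_{F^h}$ is a filtered union of smooth $\Og_k$-algebras $S$ for which $S\otimes_{\Og_k}\widetilde k\to\widetilde F$ is injective, and
\item $F^h$ is split over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extension $\widetilde F/\widetilde k$ is finitely generated. Let $t$ be a lift of a separating transcendence basis. By the stability theorem, $F^h/k(t)^h$ is finite and unramified. Hence $\Og_{F^h}$ is a filtered union of \'etale $\Og_k[t]$-algebras, and after localising these we may assume that their special fibres are connected. This gives (i).

We prove by induction on $\dim W$ that a subspace $W\subseteq F^h$ has an orthonormal basis. Let $(e_i)$ be such a basis of a hyperplane $W'$, and choose $S$ with $e_i\in S$ and $W\subseteq S\otimes k$. The residues of the $e_i$ stay linearly independent on some finite set of separable closed points of the special fibre. Lift these points to a homomorphism $\phi\colon S\to\Og'$ with $\Og'$ finite \'etale over $\Og_k$, and value $\Og'\otimes k$ by means of the lattice $\Og'$. Then $\phi$ is isometric on $W'$.

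Moreover, $\phi$ does not decrease values. Indeed, let $f\in S$ and $c\in\Og_k$ with $v(f)\geq v(c)$. The local ring of $S$ at the generic point of the special fibre is a valuation ring, so $gf\in cS$ for some $g\in S$ with non-zero residue. At each point of the special fibre, $g$ is a non-zero-divisor modulo $c$, because $S$ is flat and of finite presentation with integral special fibre. Hence $\phi(f)\in c\Og'$.

Composing $\phi$ with an orthogonal projection onto $\phi(W')$, we obtain a projection $W\to W'$ which does not decrease values. Its kernel is orthogonal to $W'$.
\end{proof}

\begin{corollary}\label{Abhcor}
Let $k$ be algebraically complete and let $F/k$ be finitely generated with $vF=vk$. If $k_\Delta\ec F_\Delta$ and $\trdeg(F_\Delta/k_\Delta)=\trdeg(F/k)$, then $k\ec F$.
\end{corollary}
\begin{proof}
Existential closedness implies that $F_\Delta/k_\Delta$ is separable. Apply Lemma \ref{Abhlem} to $v_\Delta$, and then Lemmas \ref{liftlem} and \ref{pointlem}.
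\end{proof}

\subsection{Outline of the proof}
Let $F/k$ be an immediate extension of transcendence degree two, and suppose for simplicity that $k$ is complete of rank one.
\begin{enumerate}
\item Finite-dimensional subspaces of $F$ have bases which are arbitrarily close to being orthogonal. They acquire orthogonal bases over a saturated elementary extension $L$ of $k$, once infinitesimal values are disregarded. The residue field of $FL$ is therefore transcendental over that of $L$.
\item The failure of orthogonality is measured by a pro-unipotent group. A wound quotient of this group would produce an additive polynomial whose approximations to some element can always be improved, which extremality forbids. So the group is split, and the new residue field is a union of unirational fields. If its transcendence degree is two, we obtain points by Hensel's lemma.
\item If its transcendence degree is one, then $FL$ is the function field of a curve over a residually transcendental extension of $L$. When the residue degree is finite, we repeat the first two steps for this curve. The required property of additive polynomials passes to the new ground field because extracting $p$-th roots lowers degrees.
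\item When the residue degree is infinite, the valuation is centred at points of arbitrarily large degree on models of the curve. The special fibres of these models all have the same Euler characteristic. This forces one branch through such a point to have the same residue field as the point itself, and we move the valuation to the component carrying that branch.
\end{enumerate}

\section{Additive polynomials}
Let $K$ be a valued field and let $P=\sum_iP_i(Y_i)$ be an additive polynomial over $\Og_K$, where $P_i$ has leading term $c_iY_i^{q_i}$. We call $P$ \emph{wound} if the reduction of $\sum c_iY_i^{q_i}$ has no non-trivial zero over $\widetilde K$. In that case
\begin{equation}\label{woundeq}
v(P(y))=\min_i q_iv(y_i)\qquad\text{whenever this minimum is negative.}
\end{equation}
We shall need the following weak form of the optimal approximation property studied in \cite{K01,vdDK,AK}.
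\begin{itemize}
\item[(W)] Let $P$ be wound and let $a\in K$. If for each $\epsilon>0$ in $vK$ there is a tuple $y$ over $K$ with $v(P(y)-a)\geq-\epsilon$, then there is one with $v(P(y)-a)\geq0$.
\end{itemize}

\begin{definition}
A non-trivially valued field $K$ is \textup{admissible} if it is algebraically complete, $[K:K^p]$ is finite, $vK$ is divisible or a $\Z$-group, and $(K,v_\Delta)$ satisfies \textup{(W)} whenever $vK/\Delta$ is divisible and non-zero.
\end{definition}

If $K$ is admissible, then so is $K_\Delta$ for $\Delta\neq0$. To see this, lift $P$ and $a$ to $K$; the tuple supplied by (W) lies in $\Og_{K,\Delta}$ by (\ref{woundeq}), so it can be reduced.

The next proof relies on the fact that $p^{-1}$-linear operators contract pole orders, which is familiar from the work of Christol and of Anderson \cite{And}.

\begin{proposition}\label{admprop}
Let $k$ be extremal.
\begin{enumerate}[(i)]
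\item The field $k$ is admissible.
\item Suppose that $k$ is not algebraically closed and that $vk/\Delta$ is divisible and non-zero. Let $A_0$ be an extension of $(k,v_\Delta)$ which satisfies the hypotheses of Lemma \ref{Abhlem}. Then $A:=A_0^h$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Claim (i) is clear if $k$ is algebraically closed, and otherwise follows from (ii) with $A_0=k$. In (ii), the field $A$ is algebraically complete by the stability theorem, so we need only check (W) for a non-trivial coarsening $w$ of its valuation. Let $P$ and $a$ be as in (W).

Choose a power $q\geq p$ of $p$ with $q\geq q_i$ for all $i$. Substitute $Y_i=\sum_jb_{ij}Y_{ij}^{q/q_i}$, where $(b_{ij})_j$ is an orthonormal basis of $A$ over $A^{q/q_i}$. This does not change the image of $P$, so we may assume that
$$P(Y)=\sum_{j=1}^mc_jY_j^q+Q(Y).$$
Here $Q$ is additive of degree at most $q/p$ with integral coefficients, and $c_1,\dots,c_m$ are part of an orthonormal basis $(c_j)$ of $A$ over $A^q$. Write $x=\sum_jc_j\lambda_j(x)^q$ for $x\in A$. Put $\lambda:=(\lambda_1,\dots,\lambda_m)$ and $N(y):=\lambda(a-Q(y))$. The value of a tuple will mean the least value of its entries. Since $y-N(y)=\lambda(P(y)-a)$, we have
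\begin{equation}\label{contracteq}
w(y-N(y))\geq\tfrac1q\,w(P(y)-a),\qquad w(N(y)-N(y'))\geq\tfrac1p\min\{0,w(y-y')\}.
\end{equation}

Enlarge $A_0$ inside $A$ so that it contains $a$, all the $c_j$, and the coefficients of $Q$. Then $(c_j)$ is a basis of $A_0$ over $A_0^q$, so the $\lambda_j$ preserve $A_0$. Let $Z$ be a normal projective variety over $k$ with function field $A_0$. Its Frobenius is finite, so there is an effective Cartier divisor $D$ with $\lambda_j(\Og_Z)\subseteq\Og_Z(D)$ for all $j$. We may suppose that $D$ also bounds the poles of $a$ and of the coefficients of $Q$. Put $V:=H^0(Z,\Og_Z(2pD))$. For $y\in V^m$, the poles of $a-Q(y)$ are bounded by $3qD$, so those of $N(y)$ are bounded by $4D$. Hence $N(V^m)\subseteq V^m$.

Now let $y\in A^m$ satisfy $w(P(y)-a)\geq-\epsilon$. By Lemma \ref{Abhlem}, $A$ is split over $k$, and this remains true for $w$. So there is a $y'\in V^m$ for which $w(y-y')$ is maximal. If $w(y-y')<-\epsilon$, then (\ref{contracteq}) gives $w(y-N(y'))>w(y-y')$, which is impossible. Therefore $w(y-y')\geq-\epsilon$, and $w(P(y')-a)\geq-q\epsilon$.

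The approximations can thus be chosen in $V^m$. By (\ref{woundeq}), they stay in a fixed ball as $\epsilon$ decreases. With respect to orthonormal bases of $V$ and of a finite-dimensional space containing $P(V^m)-a$, the map $y\mapsto P(y)-a$ is given by finitely many polynomials over $k$. Lemma \ref{multilem} provides a $y\in V^m$ with $w(P(y)-a)\geq-q\epsilon$ for all $\epsilon>0$. Hence $w(P(y)-a)\geq0$.
\end{proof}

\section{Almost split extensions}\label{splitsect}
In this section, $k$ is an admissible field with divisible value group $\Gamma$, and $\epsilon$ ranges over $\Gamma_{>0}$. We fix a divisible ordered group $\Lambda\supseteq\Gamma$ which is complete for the order topology and in whose positive cone $\Gamma_{>0}$ is coinitial. All valuations take their finite values in $\Lambda$.

\subsection{Tensor products}
We call a valued vector space \emph{almost split} if, on each finite-dimensional subspace and for each $\epsilon$, its valuation differs by at most $\epsilon$ from a split one. Quotients of finite-dimensional split spaces are split. If $W$ has an orthogonal basis $(e_i)$ and $W'$ is any valued space, then $W\otimes W'$ is valued by $v(\sum e_i\otimes x_i)=\min(v(e_i)+v(x_i))$. Changing the valuation of $W$ by at most $\epsilon$ changes those of quotients and tensor products by at most $\epsilon$. Both constructions, together with their usual compatibilities, therefore extend to almost split spaces by passing to the limit.

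For a valued space $W$ we put $\gr W:=\bigoplus_{\gamma\in\Lambda}W_{\geq\gamma}/W_{>\gamma}$. If $W$ is split over a valued field $K$, then
\begin{equation}\label{greq}
\gr(W\otimes_KW')=\gr W\otimes_{\gr K}\gr W'.
\end{equation}

\begin{definition}
An extension $K$ of $k$ is \textup{replete} if, for every $\rho\in\Lambda$, every nested family of balls $\{x\in K:v(x-c_\epsilon)\geq\rho-\epsilon\}$ with $c_\epsilon\in K$ has non-empty intersection.
\end{definition}

\begin{lemma}\label{repletelem}
\begin{enumerate}[(i)]
\item Over a replete field, every almost split space is split.
\item Every almost split immediate extension $F$ of $k$ is contained in a replete almost split immediate extension $M$ of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $W'$ be a subspace with a finite orthogonal basis, let $e\notin W'$, and let $\rho$ be the value of $e$ modulo $W'$. Choose $x_\epsilon\in W'$ with $v(e-x_\epsilon)\geq\rho-\epsilon$. Applying repleteness to each coordinate of the $x_\epsilon$, we find $x\in W'$ with $v(e-x)=\rho$. Then $e-x$ is orthogonal to $W'$, and we conclude by induction.

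(ii) The cardinality of an immediate extension of $k$ is bounded, so there is a maximal almost split immediate extension $M$ containing $F$. Suppose that some family of balls in $M$ as in the definition has empty intersection. It gives rise to a pseudo-Cauchy sequence without a pseudo-limit. Let $M(z)$ be the proper immediate extension attached to this sequence by \cite[Theorems 2 and 3]{Kap}. If $f\in M[X]$ has degree less than $[M(z):M]$, then $f$ and its Hasse derivatives have eventually constant values along the sequence. By Taylor's formula, $v(f(z))$ is then the Gauss valuation of $f$ on any sufficiently small ball of the family. On polynomials of degree at most $d$, these Gauss valuations are split, and those with indices $\epsilon'\leq\epsilon$ differ by at most $d\epsilon$. Clearing denominators, we see that $M(z)$ is almost split over $M$, and hence over $k$. This contradicts maximality.
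\end{proof}

\subsection{The group of an immediate extension}
Let $M$ be a replete almost split immediate extension of $k$. Unadorned tensor products are taken over $k$. We put
$$H:=\gr(M\otimes M).$$
Since $\gr M=\gr k$, the two maps $\gr M\to H$ coincide. By Lemma \ref{repletelem}(i), $M\otimes M$ is split over $M$, so (\ref{greq}) gives $\gr(M\otimes M\otimes M)=H\otimes_{\gr k}H$. The map $a\otimes b\mapsto a\otimes1\otimes b$, the multiplication, and the interchange of the factors therefore make $H$ a commutative graded Hopf algebra over $\gr k$.

For $z\in M\setminus k$, let $\rho(z)$ be the value of $z$ in $M/k$. Thus $v(z-y)$ comes arbitrarily close to $\rho(z)$ for $y\in k$. Because $M/k$ is immediate,
\begin{equation}\label{stricteq}
v(z-y)<\rho(z)\qquad\text{for all }y\in k.
\end{equation}
Computing in the nearly orthogonal bases $1,z-y$, one finds that $z\otimes1-1\otimes z$ has value $\rho(z)$. We denote its leading form by $\partial z\in H$.

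\begin{lemma}\label{primlem}
Every non-zero homogeneous primitive element of $H$ is of the form $\partial z$.
\end{lemma}
\begin{proof}
Lift the element to $x\in W\otimes W$, where $W\subseteq M$ is finite-dimensional and contains $1$. Write $x_{ij}$ for $x$ placed in the factors $i$ and $j$ of $M\otimes M\otimes M$. Primitivity means that $v(x_{13}-x_{12}-x_{23})>v(x)+\epsilon$ for some $\epsilon$. Choose a linear form $\ell\colon W\to k$ with $\ell(1)=1$ which decreases values by at most $\epsilon$, and put $z:=(1\otimes\ell)(x)$. Applying $\ell$ to the third factor, we obtain $v(z\otimes1-x-1\otimes z)>v(x)$.
\end{proof}

The elimination step in the next proof is the one used in Tits' theory of wound groups \cite[Appendix B]{CGP} and in \cite{vdDK}.

\begin{proposition}\label{freeprop}
Given finitely many homogeneous primitive elements of $H$, there are homogeneous primitive elements $h_1,\dots,h_n$ such that the $h_i^{p^j}$ (for $j\geq0$) are linearly independent over $\gr k$ and their span contains the given elements.
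\end{proposition}
\begin{proof}
Let $n$ be the least size of a family with the second property, and suppose that such a family satisfies a non-trivial homogeneous additive relation $\sum_iP_i(h_i)=0$. Among all these families and relations, choose one for which the sum of the degrees of the non-zero $P_i$ is minimal. We shall only consider indices with $P_i\neq0$. Let $c_iY^{q_i}$ be the leading term of $P_i$.

Suppose first that $\sum c_iy_i^{q_i}=0$ for homogeneous elements $y_i\in\gr k$, not all zero, where the non-zero terms have the same degree. Choose $l$ with $y_l\neq0$ and $q_l$ maximal. Multiplying each non-zero $y_i$ by $y_l^{-q_l/q_i}$, we may assume that $y_l=1$. For those $i\neq l$ with $y_i\neq0$, replace $h_i$ by the homogeneous element $h_i-y_ih_l^{q_l/q_i}$. In the resulting relation, the $P_i$ with $i\neq l$ are unchanged and $P_l$ has lost its leading term. This contradicts minimality.

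Now lift the relation, monomial by monomial, to an additive polynomial $P$ over $k$, whose leading coefficients we again call $c_i$. By the previous paragraph, and since $\gr M=\gr k$,
\begin{equation}\label{anisoeq}
v\Big(\sum c_ix_i^{q_i}\Big)=\min v(c_ix_i^{q_i})\qquad\text{for all }x_i\in M.
\end{equation}
Write $h_i=\partial z_i$, and let $\rho\in\Lambda$ be the degree of the relation. Each monomial $cY_i^{p^j}$ of $P$ satisfies $v(c)+p^j\rho(z_i)=\rho$. The relation says that $P(z)\otimes1-1\otimes P(z)$ has value greater than $\rho$. Hence $v(P(z)-a)>\rho$ for some $a\in k$. Approximating the $z_i$ by elements of $k$, we find for each $\epsilon$ a tuple $y$ over $k$ with $v(P(y)-a)\geq\rho-\epsilon$.

We claim that there is a tuple $y$ over $k$ with $v(P(y)-a)\geq\rho$. If $\rho\in\Gamma$, then all $\rho(z_i)$ lie in $\Gamma$, and after rescaling we may assume that $\rho$ and the $\rho(z_i)$ vanish. Then $P$ is wound, and (W) applies. If $\rho\notin\Gamma$, each $P_i$ is a single monomial. The image of $P$ is then a $k^q$-subspace of $k$ for $q=\max q_i$. Since $k$ is split over $k^q$, this subspace contains a best approximation to $a$.

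For such a $y$ we have $v(P(y-z))\geq\rho$. But (\ref{stricteq}) shows that the leading term of $P_i(y_i-z_i)$ has smaller value than $\rho$ and than the other terms of $P_i(y_i-z_i)$. By (\ref{anisoeq}), $v(P(y-z))<\rho$, a contradiction.
\end{proof}

\begin{theorem}\label{uniratthm}
Let $F$ be an almost split immediate extension of $k$, and let $L$ be a replete extension of $k$ with value group $\Lambda$. Then every finitely generated $\widetilde L$-subalgebra of $\gr_0(F\otimes L)$ embeds into a polynomial ring over $\widetilde L$.
\end{theorem}
\begin{proof}
By Lemma \ref{repletelem}(ii), we may take $F=M$. Put $T:=\gr(M\otimes L)$. Both $M$ and $L$ are replete, so (\ref{greq}) yields
$$T\otimes_{\gr L}T=\gr(M\otimes M\otimes L)=H\otimes_{\gr k}T.$$
The ring $\gr L$ has units in every degree, so we may pass to degree zero. We obtain an affine group scheme $\mathscr G:=\Spec\,(H\otimes_{\gr k}\gr L)_0$ over $\widetilde L$, under which $\Spec T_0$ is a torsor. Thus $T_0$ is a filtered union of coordinate rings of torsors under the algebraic quotients $G$ of $\mathscr G$. A torsor under a split unipotent group is an affine space, so it suffices to show that each $G$ is split unipotent.

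For a finite-dimensional subspace $W\subseteq M$, the space $\gr(W\otimes M)$ is a subcomodule of $H$. If $W'\subseteq W$ is a hyperplane, the corresponding quotient comodule is $\gr((W/W')\otimes M)$, which is trivial. Hence $G$ is unipotent.

An orthogonal basis of $k$ over $k^p$ remains orthogonal over $M^p$, because $M/k$ is immediate. So the map $k\otimes_{k^p}M^p\to M$ is isometric, and so is its tensor square. It follows that the relative Frobenius of $H$ is injective. Hence $G$ is smooth.

By Proposition \ref{freeprop}, every homomorphism from $\mathscr G$ to a vector group factors through a homomorphism $\mathscr G\to\Ga^n$ which is annihilated by no non-zero additive polynomial, and which is therefore surjective. So every quotient of $G$ which embeds into a vector group is a quotient of some $\Ga^n$. A non-trivial \'etale unipotent group has a non-zero homomorphism to $\Ga$, so $G$ is connected. If $G$ were not split, it would have a non-trivial commutative $p$-torsion quotient which is \emph{wound}, that is, admits no non-constant map from the affine line \cite[Theorem B.3.4 and Corollary B.3.3]{CGP}. This quotient embeds into a vector group \cite[Proposition B.1.13]{CGP}, which is a contradiction.
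\end{proof}

\section{Bounding the branches}
The comparison of Euler characteristics in this section follows the theory of constant reductions of function fields \cite{GMP}. We apply it to the residue fields of the branches through a single point.

\begin{proposition}\label{branchprop}
Let $A$ be algebraically complete with divisible value group, and let $F$ be a function field in one variable over $A$. Let $v$ be a prolongation of the valuation to $F$ such that $\widetilde F$ is an infinite algebraic extension of $\widetilde A$, and let $a_1,\dots,a_n\in\Og_F$. Then there exist
\begin{enumerate}[(i)]
\item a prolongation $w$ to $F$ with value group $vA$, whose residue field $\kappa(w)$ is a function field in one variable over $\widetilde A$, and
\item a place $Q$ of $\kappa(w)$ over $\widetilde A$ with an $\widetilde A$-embedding $\kappa(Q)\to\widetilde F$,
\end{enumerate}
such that each $a_i$ is $w$-integral, its residue in $\kappa(w)$ is regular at $Q$, and the value of this residue at $Q$ maps to the residue of $a_i$ in $\widetilde F$.
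\end{proposition}
\begin{proof}
Let $C$ be the regular projective curve over $A$ with function field $F$, and put $\chi:=\chi(C,\Og_C)$. Choose $a_0\in\Og_F$ transcendental over $A$, and a prolongation $w_0$ to $F$ of the Gauss valuation of $A(a_0)$. Let $d_0$ be the degree over $\widetilde A$ of the field of constants of $\kappa(w_0)$. After adding further elements to the $a_i$, we may assume that their residues generate a subfield of $\widetilde F$ of degree greater than $d_0-\chi$ over $\widetilde A$.

We first construct a model of $C$. Let $\mathscr C_0$ be the closure of the image of $(a_0,\dots,a_n)$ in $(\mathbf P^1_{\Og_A})^{n+1}$. Its special fibre has dimension one. Two forms of the same degree without a common zero on this fibre define a finite morphism $f\colon\mathscr C_0\to\mathbf P^1_{\Og_A}$. Let $\mathcal V$ be the set of prolongations to $F$ of the Gauss valuation of $A(f)$. It contains $w_0$, because the centre of $w_0$ on $\mathscr C_0$ is not closed. By the stability theorem and the divisibility of $vA$,
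\begin{equation}\label{fundeq}
\sum_{w\in\mathcal V}[\kappa(w):\widetilde A(\bar f)]=[F:A(f)].
\end{equation}
So $F$, valued by $\min_{w\in\mathcal V}w$, has an orthonormal basis over $A(f)$. It is therefore split over $A$.

Let $D$ be the polar divisor of $f$, let $B_m$ be the unit ball of $H^0(C,\Og_C(mD))$, and put $B:=\bigoplus_{m\geq0}B_mU^m$. This is the integral closure of $\Og_A[U,fU]$ in $F(U)$, and each $B_m$ is free of finite rank over $\Og_A$. The ring $B\otimes\widetilde A$ embeds into $\prod_w\kappa(w)[U]$. So it is reduced, and it is finite over $\widetilde A[U,\bar fU]$ by the finiteness of normalisation. By Nakayama's lemma in each degree, $B$ is finite over $\Og_A[U,fU]$.

Hence $\mathscr C:=\Proj B$ is a proper flat model of $C$ which dominates $\mathscr C_0$. Its special fibre $X$ is reduced, and by (\ref{fundeq}) the function fields of its components are the $\kappa(w)$. Comparing Hilbert polynomials, we find $\chi(X,\Og_X)=\chi$. Finally, $X$ is connected, because $\mathscr C$ is connected and proper over a henselian local ring.

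The centre $P_0$ of $v$ is a closed point of $X$ at which the $a_i$ are regular. Its residue field is contained in $\widetilde F$, and $\deg P_0>d_0-\chi$, where degrees are taken over $\widetilde A$. It suffices to find a point $Q$ of the normalisation $\coprod_wX_w$ of $X$ which lies over $P_0$ and has the same degree.

Let $\Sigma$ consist of $P_0$ and the non-regular points of $X$, and put $d_w:=\dim H^0(X_w,\Og_{X_w})$, so that $d_{w_0}=d_0$. The normalisation sequence gives
\begin{equation}\label{chieq}
\chi\leq\sum_{w\in\mathcal V}d_w-\sum_{P\in\Sigma}\Big(\sum_{Q\mapsto P}\deg Q-\deg P\Big).
\end{equation}
Consider the graph with vertex set $\mathcal V\sqcup\Sigma$ in which each point $Q\in X_w$ over $P\in\Sigma$ is an edge between $w$ and $P$. It is connected. Choose a spanning tree rooted at $w_0$, and let $Q_w$ and $Q_P$ be the edges leading from $w\neq w_0$ and from $P$ towards the root. These edges are pairwise distinct, and $\deg Q_w\geq d_w$. So (\ref{chieq}) implies
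$$\sum_{P\in\Sigma}(\deg Q_P-\deg P)\leq d_0-\chi<\deg P_0.$$
Every summand is non-negative, and the one belonging to $P_0$ is a multiple of $\deg P_0$. It must therefore vanish.
\end{proof}

\section{Existential closedness}
\subsection{Convex subgroups and curves}
The next two statements will be used twice, first for curves and then for surfaces.

\begin{lemma}\label{convexlem}
Let $F/k$ be a finitely generated immediate extension of transcendence degree $n$ in which $k$ is not existentially closed. Suppose that either $n=1$ and $k$ is admissible, or that $n=2$, $k$ is extremal, and Theorem \ref{curvethm} below holds. Then $F/k$ can be replaced by an extension with the same properties for which there is a proper convex subgroup $\Delta$ such that
\begin{enumerate}[(i)]
\item $vk/\Delta$ is divisible,
\item $\trdeg(F_\Delta/k_\Delta)<n$, and
\item $F$ is almost split over $k$ with respect to $v_\Delta$.
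\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, the following holds:
\begin{itemize}
\item[$(*)$] if $k^*$ is an elementary extension of $k$ and $\Delta\subseteq vk^*$ is convex, then $k^*_\Delta$ is existentially closed in its immediate extensions of transcendence degree less than $n$.
\end{itemize}
Indeed, for $n=1$ these extensions are trivial, and for $n=2$ we use Proposition \ref{admprop}(i) and Theorem \ref{curvethm}. The function $r(\Delta):=\trdeg(F_\Delta/k_\Delta)$ increases with $\Delta$, from $r(0)=0$ to $r(vk)=n$. Let $\Delta_0$ be the intersection of all $\Delta$ with $r(\Delta)=n$.

Suppose first that $r(\Delta_0)<n$. Then $vk/\Delta_0$ has no smallest non-zero convex subgroup, so it is divisible. Every positive $\epsilon\notin\Delta_0$ lies outside some $\Delta'$ with $r(\Delta')=n$. The extension $F_{\Delta'}/k_{\Delta'}$ is immediate, hence separable, so $F$ is split for $v_{\Delta'}$ by Lemma \ref{Abhlem}. A basis which is orthogonal for $v_{\Delta'}$ is orthogonal for $v_{\Delta_0}$ up to an error less than $\epsilon$. Hence $\Delta:=\Delta_0$ is as required.

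If $r(\Delta_0)=n$, Corollary \ref{Abhcor} allows us to replace $F/k$ by $F_{\Delta_0}/k_{\Delta_0}$. We may thus assume that $r(\Delta)<n$ for all proper $\Delta$. Let $R\subseteq\Og_F$ be a finitely generated $\Og_k$-algebra without a point. Since $F/k$ is separable, $R$ lies in a smooth $k$-subalgebra $S_0\subseteq F$. If $vk$ were the union of its proper convex subgroups, then for some proper $\Delta$ the algebra $S_0$ would descend to a smooth $\Og_{k,\Delta}$-subalgebra of $\Og_{F,\Delta}$ containing $R$. By $(*)$ and Lemma \ref{liftlem}, $R$ would have a point. So there is a largest proper convex subgroup $\Delta$, and $v_\Delta$ has rank one.

Let $\hat k\subseteq\hat F$ be the completions. We claim that $\trdeg(F\hat k/\hat k)=n$. Choose an $\aleph_1$-saturated elementary extension $F^*/k^*$ of the pair $F/k$, and let $\Delta^+$ be the convex hull of $vk$ in $vk^*$. By saturation, $F^*_{\Delta^+}$ contains $\hat F$ and $k^*_{\Delta^+}$ contains $\hat k$. If the claim failed, the compositum $E:=Fk^*_{\Delta^+}$ would be an immediate extension of $k^*_{\Delta^+}$ of transcendence degree less than $n$. By $(*)$ and Lemma \ref{liftlem}, applied to $S_0\otimes_k\Og_{k^*,\Delta^+}$, there would be an $\Og_k$-homomorphism $R\to\Og_{k^*}$, and hence a point of $R$.

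As $F/k$ is regular, the claim shows that $F$ and $\hat k$ are linearly disjoint over $k$. Finite-dimensional valued spaces over a complete field of rank one have bases which are arbitrarily close to being orthogonal. Approximating such a basis of $W\otimes\hat k$ by elements of $W\subseteq F$, we obtain (iii). Finally, if $vk/\Delta$ were not divisible, we would have $vk=\Z$ and $F\subseteq\hat k$, contrary to the claim.
\end{proof}

\begin{proposition}\label{satprop}
Let $k$ be admissible and let $F/k$ be a finitely generated immediate extension of transcendence degree $n\geq1$. Let $\Delta$ be a proper convex subgroup such that $vk/\Delta$ is divisible, $F_\Delta=k_\Delta$, and $F$ is almost split over $k$ for $v_\Delta$. Then there are an elementary extension $k^*$ of $k$, an immediate extension $F'=Fk^*$ of $k^*$, and a convex subgroup $\Delta'\neq0$ of $vk^*$ such that
$$r:=\trdeg(F'_{\Delta'}/k^*_{\Delta'})\geq1,$$
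and such that $k\ec F$ if $r=n$.
\end{proposition}
\begin{proof}
Let $F^*/k^*$ be an $|F|^+$-saturated elementary extension of $F/k$, in a language containing both $v$ and $v_\Delta$, and put $F':=Fk^*$. Let $\Delta'$ consist of those $\gamma\in vk^*$ for which $|\gamma|$ is smaller than every positive element of $vk\setminus\Delta$. This is a non-zero convex subgroup, and $v_{\Delta'}$ restricts to $v_\Delta$ on $F$. Put $\Gamma:=vk/\Delta$, $\Lambda:=vk^*/\Delta'$, and $L:=(k^*,v_{\Delta'})$. Then $\Gamma_{>0}$ is coinitial in $\Lambda_{>0}$. By saturation, $\Lambda$ is complete and $L$ is replete. (For related coarsenings of saturated fields, see \cite[Theorem 1.13]{AK}.) So the results of Section \ref{splitsect} apply to $(k,v_\Delta)$.

A finite family in $F$ which is orthogonal over $k$ up to $\epsilon$ remains so over $k^*$, since this is a first-order property. The map $F\otimes_kL\to(F',v_{\Delta'})$ is therefore isometric, and $F'_{\Delta'}$ is the field of fractions of $\gr_0(F\otimes_kL)$. By Lemma \ref{repletelem}(i), this ring is larger than $\widetilde L=k^*_{\Delta'}$. The extension $F'_{\Delta'}/k^*_{\Delta'}$ is immediate, hence regular, so $r\geq1$.

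Suppose that $r=n$, and let $R=\Og_k[a_1,\dots,a_m]\subseteq\Og_F$. Since $F_\Delta=k_\Delta$, we can write $a_i=c_i+\pi b_i$ with $c_i,\pi\in\Og_k$, $v_\Delta(\pi)>0$, and $v_\Delta(b_i)\geq0$. By Lemma \ref{Abhlem}, the $b_i$ lie in a smooth $\Og_L$-algebra $S$ with $S\otimes\widetilde L\subseteq F'_{\Delta'}$. Its special fibre is unirational by Theorem \ref{uniratthm}, and so has a rational point over the infinite field $\widetilde L$. Lift this point to a homomorphism $S\to\Og_L$. As $\pi\Og_L\subseteq\Og_{k^*}$, it sends $R$ into $\Og_{k^*}$. Hence $R$ has a point, and Lemma \ref{pointlem} shows that $k\ec F$.
\end{proof}

\begin{theorem}\label{curvethm}
An admissible field is existentially closed in every immediate extension of transcendence degree at most one.
\end{theorem}
\begin{proof}
Otherwise there is a finitely generated counterexample $F/k$ of transcendence degree one, and we may assume that there is a subgroup $\Delta$ as in Lemma \ref{convexlem}. The extension $F_\Delta/k_\Delta$ is algebraic and immediate, hence trivial. Proposition \ref{satprop} now gives $k\ec F$.
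\end{proof}

\subsection{Extensions of transcendence defect one}
\begin{theorem}\label{defectonethm}
Let $k$ be extremal, let $F/k$ have finite transcendence degree with $vF=vk$, and let $\Delta$ be a convex subgroup such that $vk/\Delta$ is divisible. If $k_\Delta\ec F_\Delta$ and $\trdeg(F/k)\leq\trdeg(F_\Delta/k_\Delta)+1$, then $k\ec F$.
\end{theorem}
\begin{proof}
The hypotheses pass to subextensions, so we may take $F/k$ to be finitely generated. By Corollary \ref{Abhcor}, we may assume that the transcendence degrees differ by one; in particular $\Delta\neq vk$. By Robinson's model completeness theorem for algebraically closed valued fields, we may also assume that $k$ is not algebraically closed. The extension $F_\Delta/k_\Delta$ is separable. Let $R=\Og_k[a_1,\dots,a_n]\subseteq\Og_F$; we have to find a point of $R$. All henselisations in this proof are taken with respect to $v_\Delta$.

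Suppose first that $F_\Delta/k_\Delta$ is finitely generated. Lift a separating transcendence basis and a primitive element to $F^h$. They generate a subfield $A_0$ with residue field $F_\Delta$ which satisfies the hypotheses of Lemma \ref{Abhlem} over $(k,v_\Delta)$. The field $A:=A_0^h$ is admissible by Proposition \ref{admprop}, and $FA/A$ is immediate of transcendence degree one.

Write $a_i=c_i+\pi b_i$ with $c_i,\pi\in\Og_A$, $v_\Delta(\pi)>0$, and $v_\Delta(b_i)\geq0$. By Theorem \ref{curvethm}, there is an $\Og_A$-homomorphism $\Og_A[b_1,\dots,b_n]\to\Og_A$. It restricts to a map $R\to\Og_A$ which preserves residues in $F_\Delta$. By Lemma \ref{Abhlem}, this map factors through a smooth $\Og_{k,\Delta}$-algebra. So $R$ has a point by Lemma \ref{liftlem}.

Now suppose that $F_\Delta/k_\Delta$ is not finitely generated. Lift a transcendence basis to a tuple $t$ in $F$ and put $A:=k(t)^h$. Proposition \ref{branchprop} applies to $FA/A$ and yields a valuation $w$ and a place $Q$. The local ring $\Og_Q$ is regular and essentially of finite type over $k_\Delta$. Its residue field embeds into $F_\Delta$, and so is separable over $k_\Delta$. Hence $\Og_Q$ is a local ring of a smooth integral affine $k_\Delta$-variety $Y$ with function field $\kappa(w)$. We may assume that the $w$-residues $\bar a_i$ are regular functions on $Y$. The homomorphism $\Og(Y)\to\kappa(Q)\to F_\Delta$ sends the $\bar a_i$ into the valuation ring of $F_\Delta$. Since $k_\Delta\ec F_\Delta$, the set
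$$\Omega:=\{y\in Y(k_\Delta): v(\bar a_i(y))\geq0\text{ for all }i\}$$
is non-empty. It is therefore Zariski dense in $Y$. This follows from the implicit function theorem over the henselian field $k_\Delta$ if $\Delta\neq0$, and from the largeness of $\widetilde k$ if $\Delta=0$.

The extension $(F,w)$ of $(k,v_\Delta)$ satisfies the hypotheses of Lemma \ref{Abhlem}. So $R$ lies in a smooth $\Og_{k,\Delta}$-algebra $S$ with $S\otimes k_\Delta\subseteq\kappa(w)$. Choose $y\in\Omega$ at which a finite set of generators of $S\otimes k_\Delta$ is regular. Evaluation at $y$ is a homomorphism $S\to k_\Delta$ which sends $R$ into the valuation ring, and we conclude by Lemma \ref{liftlem} with $E=k_\Delta$.
\end{proof}

\subsection{Surfaces}
\begin{theorem}\label{surfacethm}
An extremal field is existentially closed in every immediate extension of transcendence degree at most two.
\end{theorem}
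\begin{proof}
Suppose that $F/k$ is a finitely generated counterexample. Its transcendence degree is two, by Proposition \ref{admprop}(i) and Theorem \ref{curvethm}. We may assume that there is a subgroup $\Delta$ as in Lemma \ref{convexlem}.

If $\trdeg(F_\Delta/k_\Delta)=1$, then $\Delta\neq0$ and $k_\Delta$ is extremal. So $k_\Delta\ec F_\Delta$ by Theorem \ref{curvethm}, and $k\ec F$ by Theorem \ref{defectonethm}.

Otherwise $F_\Delta=k_\Delta$, and Proposition \ref{satprop} applies. If $r=2$, it gives $k\ec F$. If $r=1$, the argument of the previous paragraph applies to $F'/k^*$ and $\Delta'$, and shows that $k^*\ec F'$. Since $k^*$ is an elementary extension of $k$, we again obtain $k\ec F$.
\end{proof}

\begin{corollary}\label{threecor}
Let $k$ be extremal and let $F=k(z_1,z_2,z_3)$ be an immediate extension. Then $k\ec F$. In particular, existential sentences with three quantifiers and with parameters in $k$ descend to $k$ from every immediate extension.
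\end{corollary}
\begin{proof}
We may assume that $z:=z_3$ is transcendental over $E:=k(z_1,z_2)$. Let $R\subseteq\Og_F$ be a finitely generated $\Og_k$-algebra. Write its non-zero generators as quotients of polynomials in $z$ over $E$, and let $\Sigma\subseteq\overline E$ be a non-empty finite set containing the roots of these polynomials. Extend $v$ to $\overline E(z)$. This field is immediate over $\overline E$, so $v(z-\alpha)$ has no maximum for $\alpha\in\overline E$. Hence the ball
$$B:=\{\alpha\in\overline E: v(z-\alpha)>v(z-\beta)\text{ for all }\beta\in\Sigma\}$$
is non-empty. Choose $\alpha\in B$ of minimal degree $d$ over $E$.

If a non-zero $g\in E[X]$ has no root in $B$, then factoring it shows that $v(g(\alpha)-g(z))>v(g(z))$. This applies to all $g$ of degree less than $d$, so $E(\alpha)$ is immediate over $k$. It also applies to the chosen numerators and denominators, so $z\mapsto\alpha$ defines a homomorphism $R\to\Og_{E(\alpha)}$. By Theorem \ref{surfacethm}, its image has a point.
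\end{proof}

\begin{remark}\label{finalremark}
Theorem \ref{uniratthm} and Proposition \ref{satprop} hold in every transcendence degree. The restriction to surfaces comes from Proposition \ref{branchprop}. For a threefold, the residue extension in Proposition \ref{satprop} may have transcendence degree one without being finitely generated. One would then need an analogue of that proposition for surfaces over $A$. Our proof uses the non-negativity of the local contributions to the Euler characteristic of a curve, and we know of no substitute for this in higher dimension.
\end{remark}

\end{document}
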